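\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bq}{\mathbf q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Minimal Shifts whose Automorphism Groups are\\ Finitely Generated but not Residually Finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct minimal shifts whose automorphism groups are finitely generated and not residually finite. The word problem of these groups can have any Turing degree, and the complexity of the shift can be $O(n^2\rho(n))$ for any prescribed $\rho$ that increases to infinity. More precisely, for each $Y$ in an uncountable family of Toeplitz shifts and each finite group $F$, we build a minimal shift of this complexity with automorphism group $\Z\times(C(Y,F)\rtimes\Z)$. The main tool is a reversible cellular automaton that displays one aperiodic sequence simultaneously at all sites. We then identify the full automorphism group by means of the atypical homoclinic classes.
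\end{abstract}

\section{Introduction}

This article is about how complicated the group $\Aut(X,\sigma)$ can be when $(X,\sigma)$ is a minimal shift with slowly growing complexity function $p(n)$. Definitions are given in Sections \ref{sec:groups} to \ref{sec:aut}, at the places where they are first used.

When $p(n)=O(n)$, the group $\Aut(X,\sigma)/\langle\sigma\rangle$ is finite. This was shown by Coven, Quas and Yassawi \cite{CQY}, by Cyr and Kra \cite{CK1}, and by Donoso, Durand, Maass and Petite \cite{DDMP1}. The first of these articles also computes the group for constant-length substitutions; see Durand and Leroy \cite{DL} for general minimal substitution shifts. Weaker hypotheses still give restrictions. Cyr and Kra prove that $\Aut(X,\sigma)/\langle\sigma\rangle$ is a torsion group when $p(n)=o(n^2)$ \cite{CK2}. They also prove that when $p$ is bounded by a polynomial, $\Aut(X,\sigma)$ is amenable and its finitely generated torsion-free subgroups are virtually nilpotent \cite{CK3}.

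Less is known about which groups do occur. Boyle, Lind and Rudolph \cite{BLR} embed $\Q$ in the automorphism group of a minimal shift, abelian examples are given in \cite{DDMP1,DDMP2}, and Pavlov and Schmieding \cite{PS} realize every countable locally finite group as $\Aut(X,\sigma)/\langle\sigma\rangle$. Some of these groups are not residually finite, but their finitely generated subgroups are. To our knowledge the same is true of all earlier examples coming from minimal shifts, whatever their complexity. Even for the full shift, the automorphism group is residually finite and its finitely generated subgroups have solvable word problem \cite{BLR}.

We show that both properties fail for minimal shifts just above quadratic complexity. Let $F$ be a finite group, let $Y$ be one of the Toeplitz shifts of Section \ref{sec:groups}, and let $\rho$ increase to infinity. Our main result, Theorem \ref{thm:main}, gives a minimal shift $X$ with
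\[
p(n)=O(n^2\rho(n))\qquad\text{and}\qquad \Aut(X,\sigma)\cong\Z\times\bigl(C(Y,F)\rtimes\Z\bigr).
\]
If $F$ is non-abelian and simple, this group is finitely generated, all of its finite quotients are abelian, and its word problem can be given any Turing degree (Corollary \ref{cor:main}). The group contains $\Z^2$, so by \cite{CK2} it is not the automorphism group of a minimal shift with $p(n)=o(n^2)$.

In the short Section \ref{sec:groups} we study the group $G=C(Y,F)\rtimes\Z$. The commutator argument there is the one familiar from Barrington's theorem \cite{Bar}. The closest earlier work is that of Salo, who uses this argument for cellular automata \cite{Salo1}, and who obtains finitely generated groups of automorphisms that are not residually finite on the product of an aperiodic shift with a full shift \cite{Salo2}. Our group $G$ also acts on such a product, $Y\times F^\Z$. The difficulty is minimality. In this action different sites are driven by different points of $Y$, so $G$ can write any word on the second track, and no $G$-invariant subshift is minimal. We need arbitrarily distant sites that are driven by exactly the same point of $Y$.

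Section \ref{sec:broadcast} provides them. We construct a spacetime diagram of a reversible cellular automaton in which every site can read, at time $t$, the $t$-th term of one and the same Toeplitz sequence. The construction is in the spirit of the firing squad \cite{Minsky} and of the deterministic hierarchical tilings of Kari and Papasoglu \cite{KP} and Hochman \cite{Hoch}.

The rows of this diagram do not form a minimal shift either. In Section \ref{sec:minimal} we read the diagram along a slowly wandering path instead of a row. No information is lost, for the same reason that expansive directions form an open set \cite{BL}. Along the path we place $F$-valued registers, arranged as in the group extensions of \cite{LM,PS}.

In Section \ref{sec:aut} we show that the resulting shift has no automorphisms other than those we put in. Here we follow the method of \cite{CQY}: unusually large equivalence classes have to be permuted, and this forces the translation that an automorphism induces on an odometer to be an integer.

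Two things are not done here. Our groups are amenable, so we do not settle whether a minimal shift of positive entropy can have a non-amenable automorphism group. Nor do we decide whether the factor $\rho(n)$ can be dropped.

\section{Toeplitz shifts and their groups}\label{sec:groups}

\subsection{Notation}

A \emph{shift} is a nonempty closed subset $X$ of $\mathcal A^\Z$, with $\mathcal A$ finite, such that $\sigma(X)=X$, where $(\sigma x)_i=x_{i+1}$. Its \emph{language} is the set of finite words that occur in its points, and $p(n)$ counts those of length $n$. It is \emph{minimal} if every word of the language occurs in every point. The group of homeomorphisms of $X$ that commute with $\sigma$ is $\Aut(X,\sigma)$. A group is \emph{residually finite} if each non-identity element has non-trivial image in some finite quotient.

Throughout, $r=7$ and $\Z_r\supset\Z$ is the ring of $r$-adic integers. A non-zero $a\in\Z_r$ is written $a=r^{v(a)}u(a)$, where $v(a)\in\N_0$ is its \emph{valuation} and $u(a)$ is a unit. A coset of $\Z$ in $\Z_r$ inherits an order and a distance from $\Z$. Inequalities and absolute values involving elements of one coset always refer to these.

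\subsection{Toeplitz shifts with one hole}

\begin{lemma}\label{lem:toeplitz}
Let $(d_k)_{k\ge0}$ be a sequence in a finite set that is not eventually constant, and let $E$ be the closure of the set of sequences $(d_{v(\beta+j)})_{j\in\Z}$ with $\beta\in\Z_r\setminus\Z$. For each $\xi\in E$ there is a unique $\pi(\xi)\in\Z_r$ such that
\[
\xi_j=d_{v(\pi(\xi)+j)}\quad\text{whenever }\pi(\xi)+j\neq0 .
\]
The map $\pi$ is continuous and onto, and $E$ is an infinite minimal shift.
\end{lemma}

\begin{proof}
If the sequences given by $\beta_n$ converge to $\xi$, then any limit point of $(\beta_n)$ has the stated property. Suppose that $\beta\ne\beta'$ both have it, and let $k=v(\beta-\beta')$. Choose $l>k$ with $d_l\neq d_k$, and $j\in\Z$ with $v(\beta+j)=l$. Then $v(\beta'+j)=k$, so $d_l=\xi_j=d_k$, a contradiction. Thus $\pi$ is well defined. Its graph is closed, so it is continuous, and its image is closed and dense.

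Any word of $E$ has the form $(d_{v(\beta+j)})_{0\le j<n}$ with $\beta\notin\Z$. If $K$ exceeds these $n$ valuations, the word occurs in $\xi\in E$ at each position $i$ with $\pi(\xi)+i\equiv\beta \pmod{r^K}$. Hence $E$ is minimal.
\end{proof}

Fix a sequence $\omega\in\{0,1\}^{\N_0}$ that is not eventually constant. Put
\[
y(a)=\omega_{v(a)}\quad(a\neq0),\qquad y_\beta=(y(\beta+j))_{j\in\Z}\quad(\beta\notin\Z).
\]
Let $Y=Y_\omega$ be the closure of the set of the $y_\beta$. We write $\tau$ for the shift map of $Y$, and $\pi\colon Y\to\Z_r$ for the map of Lemma \ref{lem:toeplitz}. If $\beta\notin\Z$, then $\pi^{-1}(\beta)=\{y_\beta\}$.

\subsection{The group $G$}

Fix a finite group $F$, and let $C(Y,F)$ be the group of continuous maps $Y\to F$ under pointwise multiplication. Define
\[
G=C(Y,F)\rtimes\langle\tau\rangle,\qquad \tau f\tau^{-1}=f\circ\tau^{-1}.
\]

\begin{proposition}\label{prop:group}
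Suppose that $F$ is non-abelian and simple. Then
\begin{enumerate}
\item $G$ is finitely generated,
\item every non-trivial normal subgroup of $G$ contains $C(Y,F)$, so that every proper quotient of $G$ is cyclic and $G$ is not residually finite, and
\item the word problem of $G$ is Turing equivalent to $\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a clopen set $U$, let $F_U$ be the group of functions that are constant on $U$ and equal to $1$ elsewhere. Since $F$ is perfect, $[F_U,F_V]=F_{U\cap V}$. So the group generated by $\tau$, $F_{[0]}$ and $F_{[1]}$ contains $F_U$ for every cylinder $U$, and (1) follows.

Let $H$ be a normal subgroup containing $g=f\tau^k\neq1$. If $k\ne0$, choose a nonempty clopen $U$ disjoint from $\tau^kU$. The commutator of $g$ with a non-trivial element of $F_U$ is then a non-trivial element of $C(Y,F)$. So in either case $H$ contains a function that takes a constant value $b\neq1$ on some nonempty clopen set $U$. Let $V\subset U$ be clopen and nonempty. As $b$ is not central, taking commutators shows that $H\cap F_V$ is non-trivial, and by simplicity $F_V\subset H$. Since $Y$ is minimal, every clopen set is a finite disjoint union of translates of such sets $V$. This proves (2).

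For (3), note that a word of $Y$ of length $r^{k+1}$ has exactly one position not determined by its phase modulo $r^{k+1}$ and by $\omega_0,\dots,\omega_k$, and that both symbols occur there. So $\omega$ computes the language of $Y$. The number of ones in such a word is $(r-1)\sum_{j\le k}\omega_jr^{k-j}$ plus $0$ or $1$, so the language computes $\omega$.

A word in the generators can be rewritten as $f\tau^k$, with $f$ given by an explicit local rule. It is trivial exactly when $k=0$ and the rule takes the value $1$ on all words of the language of the relevant length. Conversely, fix $b\neq1$ in $F$. Given a binary word $w$, iterated commutators give an explicit word in the generators for the function that equals $b$ on the cylinder $[w]$ and $1$ elsewhere. This element is trivial exactly when $w$ is not in the language.
\end{proof}

\section{Broadcasting a Toeplitz sequence}\label{sec:broadcast}

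\subsection{Lines, colours and messages}

We regard $(s,t)\in\Z_r^2$ as a place and a time. Consider the linear forms
\[
\lambda_1=s,\qquad\lambda_2=s-t,\qquad\lambda_3=s+t .
\]
Since $r$ is odd, any two of them are a basis for the linear forms over $\Z_r$. It follows that, at a point where none of them vanishes, the least of their three valuations is attained at least twice. We call $(s,t)$ \emph{regular} if none of $s$, $t$, $s-t$, $s+t$ is an integer. The \emph{colour} of a non-zero $a\in\Z_r$ is
\[
c(a)=\bigl(v(a)\bmod2,\ u(a)\bmod r^3,\ \omega_{v(a)+2}\bigr).
\]
Let $\mathcal C$ be the finite set of colours.

Fix a coset of $\Z^2$ made of regular points. Let $i\in\{1,2\}$ and $i'=3-i$. An \emph{$i$-line} is the set of points of the coset at which $\lambda_i$ takes a given value, and its \emph{level} is the valuation of that value. A line has one point at each time. It advances by $(0,1)$ if $i=1$ and by $(1,1)$ if $i=2$.

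A point of an $i$-line of level $k$ is a \emph{crossing} of that line if $v(\lambda_{i'})=k+1$ there. Along the line we have $\lambda_{i'}=\lambda_i\pm t$. So the times at which $v(\lambda_{i'})\ge k+1$ form a progression with difference $r^{k+1}$, and of any two consecutive terms at least one is the time of a crossing.

For each time $m$ with $v(m)\ge k+2$, let $m^+$ be the time of the first crossing after $m+r^{k+1}$, and let $m^-$ be the time of the last crossing before $m-r^{k+1}$. Then
\begin{equation}\label{eq:window}
r^{k+1}<m^+-m\le3r^{k+1}\qquad\text{and}\qquad r^{k+1}<m-m^-\le3r^{k+1}.
\end{equation}
We call $(m^-,m^+]$ the \emph{window} of the line about $m$. Since $r>6$, the intervals $[m^-,m^+]$ are pairwise disjoint.

\begin{definition}
The \emph{message} $b_i(s,t)$ is $y(m)$ if $t$ lies in the window about $m$ of the $i$-line through $(s,t)$, and is $0$ if $t$ lies in no window of that line. For regular $\ba\in\Z_r^2$, put
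\[
z(\ba)=\bigl(c(\lambda_1(\ba)),\,c(\lambda_2(\ba)),\,c(\lambda_3(\ba)),\,b_1(\ba),\,b_2(\ba)\bigr)\in\mathcal B:=\mathcal C^3\times\{0,1\}^2 .
\]
\end{definition}

The idea is that a line of level $k$ either knows $y(m)$ from its own colour, or copies it from a line of level $k+1$ at time $m^-$ and erases it against another such line at time $m^+$.

\begin{lemma}\label{lem:determinism}
There are two maps $\mathcal B^3\to\mathcal B$ which, at every regular point $(s,t)$, give $z(s,t+1)$ and $z(s,t-1)$ in terms of $z(s-1,t)$, $z(s,t)$ and $z(s+1,t)$.
\end{lemma}

\begin{proof}
The three colours travel at speeds $0$, $1$ and $-1$. So it is enough to show that the colours at $\ba=(s,t)$ determine a permutation of $\{0,1\}^2$ that takes
\[
\bigl(b_1(\ba),\,b_2(\ba)\bigr)\quad\text{to}\quad\bigl(b_1(\ba+(0,1)),\,b_2(\ba+(1,1))\bigr).
\]
The message on the $i$-line through $\ba$ changes at this step only if $t=m^\pm$ for one of its windows, and then it changes by $y(m)$ modulo $2$.

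We first show that the colours detect this event. If $\ba$ is a crossing of its $i$-line, then
\[
v(\lambda_i)\equiv v(\lambda_3)\not\equiv v(\lambda_{i'})\pmod2 .
\]
Conversely, if these congruences hold, then the least valuation $k$ is attained by $\lambda_i$ and $\lambda_3$. Their unit parts modulo $r^3$ then determine $r^{-k}\ba$ modulo $r^3$. The crossings and the times $m$ on this line all differ from $t$ by integer multiples of $r^k$. Therefore $r^{-k}\ba$ modulo $r^2$ determines whether $t=m^\pm$ for some $m$, and if so determines $r^{-k}(t-m)$. Knowing $r^{-k}\ba$ modulo $r^3$, we also know whether $v(m)=k+2$.

Suppose that $t=m^\pm$. If $v(m)=k+2$, then $y(m)=\omega_{k+2}$, which is part of the colour of $\lambda_i$. If $v(m)\ge k+3$, consider the $i'$-line through $\ba$, which has level $k+1$. We have $|t-m|\le3r^{k+1}<r^{k+2}$, so by \eqref{eq:window} the time $t$ lies in its window about $m$, and $y(m)=b_{i'}(\ba)$. In both cases $\ba$ is not a crossing of the $i'$-line, so $b_{i'}$ does not change. The required permutation thus adds a known constant to $b_i$, or adds $b_{i'}$ to $b_i$. At all other points it is the identity.
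\end{proof}

\subsection{The shift of spacetime diagrams}

For regular $\ba$, define $z_\ba\in\mathcal B^{\Z^2}$ by $z_\ba(\bq)=z(\ba+\bq)$. Let $Z$ be the closure of the set of these configurations.

\begin{lemma}\label{lem:count}
There is a constant $M$ with the following property. If $Q\subset\Z^2$ is a square of side at most $r^K$, then the regular points $\ba$ in any one coset of $r^{K+3}\Z_r^2$ give at most $M$ different patterns $z_\ba|_Q$.
\end{lemma}

\begin{proof}
On $\ba+Q$ each $\lambda_i$ takes fewer than $2r^K$ consecutive values. At most one of them is divisible by $r^{K+1}$; call it exceptional. The coset determines where the exceptional values are taken, and it determines the colours of all the other values.

The coset also determines the windows of the lines of level at most $K$. The messages on these lines are values $y(m)$, with $m$ in an interval of length less than $r^{K+3}$. All these values are known, except possibly for one $m$ divisible by $r^{K+3}$.

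On an exceptional line, the message can change only at a point where both $\lambda_1$ and $\lambda_2$ are exceptional. There is at most one such point, which leaves at most four possibilities for each of the two lines. So we can take $M=32\,|\mathcal C|^3$.
\end{proof}

The map $\eta$ in the next lemma is the broadcast: it is invariant under horizontal translation.

\begin{lemma}\label{lem:coordinates}
There are continuous maps $\alpha,\beta\colon Z\to\Z_r$ and $\eta\colon Z\to Y$ such that $(\alpha,\beta)(z_\ba)=\ba$ and $\eta(z_{(s,t)})=y_t$. They satisfy $\beta=\pi\circ\eta$, and have the following properties.
\begin{enumerate}
\item Each fibre of $(\alpha,\beta)$ has at most $M$ points.
\item Let $z,z'\in Z$ have the same images under $\alpha$ and $\eta$. Then $z(\bq)=z'(\bq)$ for each $\bq\in\Z^2$ such that none of $\lambda_1,\lambda_2,\lambda_3$ vanishes at $(\alpha(z),\beta(z))+\bq$.
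\item If $\ba$ is regular, then $z_\ba$ is the only point over $\ba$. The map $\ba\mapsto z_\ba$ is continuous on the set of regular points.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:toeplitz}, with $d_k=k\bmod2$, to the parities of $v(\lambda_1)$ and $v(\lambda_2)$ along row $0$. This gives the continuous maps $\alpha$ and $\alpha-\beta$.

Let $(s,t)$ be regular and $j\in\Z$. If $v(t+j)\le1$, then $y(t+j)$ is known from $t$ modulo $r^2$. Otherwise choose $i\in\{0,1\}$ with $v(s+i)=0$. The time $t+j$ lies in the window about itself of the $1$-line through $(s+i,t+j)$, so $y(t+j)=b_1(s+i,t+j)$. In both cases $y(t+j)$ is given by a continuous function on $Z$. This defines $\eta$, and $\beta=\pi\circ\eta$ holds by density.

Property (1) follows from Lemma \ref{lem:count}. For (2), write $z=\lim z_{(s_n,t_n)}$ and $\ba=(\alpha(z),\beta(z))$, so that $(s_n,t_n)\to\ba$ and $y_{t_n}\to\eta(z)$. For large $n$, the colours at $(s_n,t_n)+\bq$ are those at $\ba+\bq$. Each message there is either $0$ or a fixed coordinate of $y_{t_n}$, and which of these it is depends only on $\ba+\bq$. So $z(\bq)$ is determined by $\ba$ and $\eta(z)$. Property (3) follows from (2) and compactness.
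\end{proof}

\section{A minimal shift}\label{sec:minimal}

Fix a non-decreasing unbounded function $\rho\colon\N\to[1,\infty)$. The \emph{label} of a non-zero $a\in\Z_r$ is $e(a)=v(a)\bmod(M+1)$. Labels are there only to create a large equivalence class in Section \ref{sec:aut}.

\subsection{Blocks}

We define inductively powers $\ell_m$ of $r$, together with maps
\[
\theta_m\colon[0,\ell_m)\to\Z\qquad\text{and}\qquad w_m\colon[0,\ell_m)\to F .
\]
The map $\theta_m$ will vanish at both ends of its domain, and change by at most $1$ between consecutive sites. We denote its range by $H_m$. Start with $\ell_0=r$, $\theta_0=0$ and $w_0=1$. Given stage $m$, we make three choices.

First, consider the patterns
\begin{equation}\label{eq:patterns}
\Bigl(z_{(s,t)}|_{[-1,\ell_m]\times H_m},\ (e(s+i))_{0\le i<\ell_m}\Bigr),\qquad (s,t)\text{ regular},\ s\in\ell_m\Z_r .
\end{equation}
There are finitely many of them, and they are locally constant in $(s,t)$ by Lemma \ref{lem:coordinates}(3). Choose a power $P_m\ge\ell_m$ of $r$ such that each of them is given by all the regular points in some coset of $P_m\Z_r^2$ contained in $\ell_m\Z_r\times\Z_r$. Note that $H_m\subset[-P_m,P_m]$.

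Second, choose a list $(h_j,\psi_j)$, $0\le j<J_m$, of elements of $[-P_m,P_m]\times F^{H_m}$ in which every element appears. We require that $J_m$ be a power of $r$, that $h_0=h_{J_m-1}=0$, and that $|h_{j+1}-h_j|\le1$. Put $H_{m+1}=H_m+[-P_m,P_m]$.

Third, choose a power $\Lambda_m$ of $r$ such that
\begin{equation}\label{eq:Lambda}
\Lambda_m\ge r^{M+1}P_m\qquad\text{and}\qquad\rho(\Lambda_m)\ge J_m\,|F|^{2|H_{m+1}|}.
\end{equation}

Now let $\ell_{m+1}=J_m\Lambda_m$. If $j\Lambda_m\le i<(j+1)\Lambda_m$, and $i_0\in[0,\ell_m)$ is the residue of $i$ modulo $\ell_m$, put
\[
\theta_{m+1}(i)=h_j+\theta_m(i_0),\qquad w_{m+1}(i)=\psi_j(\theta_m(i_0))\,w_m(i_0).
\]

For $\varphi\in F^{H_m}$, the \emph{$m$-block with twist $\varphi$} consists of the \emph{heights} $\theta_m(i)$ and the \emph{registers} $\varphi(\theta_m(i))w_m(i)$, for $0\le i<\ell_m$. An $(m+1)$-block with twist $\varphi'$ is made of $J_m$ \emph{segments} of length $\Lambda_m$. The $j$-th segment is a row of identical $m$-blocks, raised by $h_j$, with twist $\varphi'(h_j+\cdot\,)\,\psi_j$. Hence:

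\begin{quote}
$(*)$\quad For each $h\in[-P_m,P_m]$ and each $\varphi\in F^{H_m}$, every $(m+1)$-block has a segment whose $m$-blocks are raised by $h$ and have twist $\varphi$.
\end{quote}

Let $s\in\Z_r\setminus\Z$, and let $s_m\in[0,\ell_m)$ be its residue modulo $\ell_m$. Since $s\notin\Z$, the intervals $I_m(s)=[-s_m,\ell_m-s_m)$ increase to $\Z$. The formula
\[
\theta^s(i)=\theta_m(s_m+i)-\theta_m(s_m),\qquad i\in I_m(s),
\]
does not depend on $m$, and so defines $\theta^s\colon\Z\to\Z$. We have $\theta^s(i)\ne\theta^s(i-1)$ only if $r$ divides $s+i$. Each value of $\theta^s$ is taken infinitely often, because every segment contains at least two blocks.

Let $R_s$ be the set of $g\in F^\Z$ whose restriction to $I_m(s)$ is the register sequence of an $m$-block, for every $m$. It is a decreasing intersection of nonempty compact sets, so it is nonempty. The following facts are immediate from the definition.
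\begin{itemize}
\item[(R1)] If $g\in R_s$ and $\varphi\in F^\Z$, then $(\varphi(\theta^s(i))g_i)_{i\in\Z}\in R_s$.
\item[(R2)] If $g,g'\in R_s$, then $g'_ig_i^{-1}$ depends only on $\theta^s(i)$.
\item[(R3)] If $g\in R_s$ and we cut $\Z$ at the sites $i$ for which $\ell_m$ divides $s+i$, then on each piece $(\theta^s,g)$ is an $m$-block raised by a constant.
\end{itemize}

\subsection{The shift $X$}

\begin{definition}
For a regular point $(s,t)$ and $g\in R_s$, let $x(s,t,g)$ be the sequence whose $i$-th term is
\[
\Bigl(\theta^s(i+1)-\theta^s(i),\quad e(s+i),\quad\bigl(z(s+i+d,\,t+\theta^s(i))\bigr)_{d=-1,0,1},\quad g_i\Bigr).
\]
We call these four components the \emph{step}, \emph{label}, \emph{diagram} and \emph{register} tracks. Let $X^\circ$ be the set of all such sequences, and let $X$ be its closure.
\end{definition}

Since $\sigma x(s,t,g)=x(s+1,t+\theta^s(1),\sigma g)$, the set $X^\circ$ is invariant and $X$ is a shift. For $x\in X$, let $\theta^x\colon\Z\to\Z$ be the function that vanishes at $0$ and whose increments are the step track of $x$.

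\begin{lemma}\label{lem:T}
The map $x(s,t,g)\mapsto x(s,t+1,g)$ extends to an automorphism $T$ of $X$. The map $x(s,t,g)\mapsto z_{(s,t)}$ extends to a continuous map $x\mapsto z^x$ from $X$ to $Z$.
\end{lemma}

\begin{proof}
Let $x=x(s,t,g)$. By Lemma \ref{lem:determinism}, the symbol $x_i$ determines $z(s+i,t+h)$ whenever $|h-\theta^s(i)|\le1$. The function $\theta^s$ varies by at most $1$ on $[i-2,i+2]$. So $x_{i-2}\dots x_{i+2}$ determines $z(s+i+d,t+\theta^s(i))$ for $|d|\le2$, and hence $z(s+i+d,t+\theta^s(i)\pm1)$ for $|d|\le1$. Thus the first map and its inverse are sliding block codes on $X^\circ$, and they extend to $X$.

For the second map, let $z^x(i,\theta^x(i)+j)$ be the middle entry of the diagram track of $T^jx$ at the site $i$.
\end{proof}

We write $\alpha(x)$, $\beta(x)$ and $\eta(x)$ for $\alpha(z^x)$, $\beta(z^x)$ and $\eta(z^x)$. By density,
\begin{equation}\label{eq:cocycle}
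\alpha(\sigma^ix)=\alpha(x)+i,\qquad\beta(\sigma^ix)=\beta(x)+\theta^x(i),\qquad\eta(\sigma^ix)=\tau^{\theta^x(i)}\eta(x).
\end{equation}
The diagram track of $x$ is determined by $z^x$ and $\theta^x$.

Suppose that $s=\alpha(x)$ is not an integer. Points of $X^\circ$ close to $x$ have the same residue $s_m$, for any given $m$. It follows that $\theta^x=\theta^s$, that the labels of $x$ are the $e(s+i)$, and that its register track belongs to $R_s$. So in this case $x$ is determined by $z^x$ and its registers. In particular, $x\in X^\circ$ whenever $(\alpha(x),\beta(x))$ is regular.

For $f\in C(Y,F)$, let $\Phi_f$ replace the register $g_i$ of $x$ by $f(\eta(\sigma^ix))\,g_i$, and leave the other tracks unchanged. This map is continuous and commutes with $\sigma$. It preserves $X^\circ$, by \eqref{eq:cocycle} and (R1). Also $\Phi_f\Phi_{f'}=\Phi_{ff'}$ and $T\Phi_fT^{-1}=\Phi_{f\circ\tau^{-1}}$. We obtain a homomorphism
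\begin{equation}\label{eq:hom}
\Z\times G\to\Aut(X,\sigma),\qquad(k,f\tau^l)\mapsto\sigma^k\Phi_fT^l .
\end{equation}
It is injective. Indeed, if $\sigma^k\Phi_fT^l$ is the identity, then $k=0$ by considering $\alpha$, next $l=0$ by considering $\beta$, and finally $f=1$ because $\eta$ is onto.

\begin{proposition}\label{prop:minimal}
The shift $X$ is infinite and minimal.
\end{proposition}

\begin{proof}
It is infinite because $\alpha$ is onto. Any word $W$ of $X$ occurs in a point of $X^\circ$. For large $m$, this occurrence lies inside one $m$-block and avoids its last site. The tracks there are determined by the twist $\varphi$ of the block and by one of the patterns \eqref{eq:patterns}. Let $(s_*,t_*)+P_m\Z_r^2$ be a coset that gives this pattern.

By (R3), any interval of length $2\ell_{m+1}$ in any point of $X^\circ$ contains an $(m+1)$-block. Let $(s',t')$ be the place and time of its first site, and choose $h\in[-P_m,P_m]$ with $t'+h\equiv t_*\pmod{P_m}$. By $(*)$, the block has a segment whose $m$-blocks are raised by $h$ and have twist $\varphi$. Since $\Lambda_m\ge P_m$, one of these $m$-blocks begins at a place congruent to $s_*$ modulo $P_m$. The word $W$ occurs in that block.

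So $W$ occurs in every word of $X$ of length $2\ell_{m+1}$.
\end{proof}

\begin{proposition}\label{prop:complexity}
The complexity of $X$ satisfies $p(n)=O(n^2\rho(n))$.
\end{proposition}

\begin{proof}
Let $\Lambda_{m-1}\le n<\Lambda_m$, and let $K$ be least such that $r^K\ge2n+1$. We count the words that the points $x(s,t,g)$ show on $[0,n)$. There are $r^{2K+6}=O(n^2)$ possible residues of $(s,t)$ modulo $r^{K+3}$. Fix one of them.

There are at most $\ell_m/\Lambda_{m-1}=J_{m-1}$ possibilities for $s$ modulo $\ell_m$, that is, for the positions of the $m$-blocks. The interval $[0,n]$ meets at most two segments of length $\Lambda_m$. A boundary between them is at a site $i\in[1,n]$ for which $\Lambda_m$ divides $s+i$, and the fixed residue leaves at most one candidate for this site. The step and register tracks are then determined by two twists in $F^{H_m}$ and the step at that site. By \eqref{eq:Lambda}, the number of possibilities for these two tracks is at most
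\[
3J_{m-1}|F|^{2|H_m|}\le3\rho(\Lambda_{m-1})\le3\rho(n).
\]

The labels are known at all sites but at most one, which gives a factor $M+1$. Given the steps, the diagram track is determined by the restriction of $z_{(s,t)}$ to $[-n,n]^2$, which gives a factor $M$ by Lemma \ref{lem:count}.
\end{proof}

\section{Computing $\Aut(X,\sigma)$}\label{sec:aut}

\subsection{Atypical homoclinic classes}

Two points of $X$ are \emph{homoclinic} if they differ at only finitely many sites. Automorphisms permute the classes of this equivalence relation. Homoclinic points $x$ and $x'$ have the same image under $\alpha$, since $\alpha(\sigma^ix)-\alpha(\sigma^ix')$ is constant in $i$ and tends to $0$.

\begin{lemma}\label{lem:typical}
Let $x\in X$, and put $s=\alpha(x)$ and $t=\beta(x)$. If $s\notin\Z$, then the homoclinic class of $x$ has at most $M$ points. If moreover $s-t\notin\Z$ and $s+t\notin\Z$, then this class is $\{x\}$.
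\end{lemma}

\begin{proof}
Let $x'$ be homoclinic to $x$. Both points have height function $\theta^s$, and their registers $g$ and $g'$ lie in $R_s$. The element $g_i'g_i^{-1}$ is trivial for all but finitely many $i$. By (R2) it depends only on the height of $i$, and each height is taken infinitely often. So $g=g'$.

For the infinitely many $i$ with $\theta^s(i)=0$, equation \eqref{eq:cocycle} gives $\eta(\sigma^ix)=\eta(x)$ and $\eta(\sigma^ix')=\eta(x')$. The distance between $\sigma^ix$ and $\sigma^ix'$ tends to $0$ as $|i|\to\infty$, so $\eta(x)=\eta(x')$, and therefore $\beta(x')=t$. Since $x'$ is determined by $z^{x'}$ and $g$, the two claims follow from parts (1) and (2) of Lemma \ref{lem:coordinates}.
\end{proof}

\begin{lemma}\label{lem:atypical}
\leavevmode
\begin{enumerate}
\item There is a homoclinic class with more than $M$ points on which $\alpha=0$.
\item If $2s\notin\Z$, there are two distinct homoclinic points at which $\alpha=\beta=s$.
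\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $t\notin\Z$. For each $m$, choose a point $x^m\in X^\circ$ with $\alpha(x^m)\in\ell_{m+1}\Z_r$ and $\beta(x^m)=t$. An $(m+1)$-block of $x^m$ begins at the site $0$. For $0\le d\le M$, put
\[
x^{m,d}=\sigma^{r^d\ell_m}x^m .
\]
By \eqref{eq:Lambda}, the site $r^d\ell_m$ of $x^m$ is a boundary between two $m$-blocks of the first segment, and it has height $0$. So $\beta(x^{m,d})=t$, and the step and register tracks of $x^{m,d}$ on $[-\ell_m,\ell_m-1)$ do not depend on $d$. The label at a site $i$ with $0<|i|<\ell_m$ is $e(i)$. The label at $0$ is $v(\ell_m)+d$ modulo $M+1$.

Pass to a subsequence of $m$ along which all $M+1$ sequences converge. The limits have distinct labels at $0$. Their other labels agree, as do their steps and registers. They all satisfy $\alpha=0$ and $\eta=y_t$, so by Lemma \ref{lem:coordinates}(2) their diagrams agree outside column $0$. Hence they are homoclinic.

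(2) Fix $g\in R_s$. Choose $t_n\to s$ and $t_n'\to s$ such that $(s,t_n)$ and $(s,t_n')$ are regular, $v(s-t_n)$ is even, and $v(s-t_n')$ is odd. Let $x$ and $x'$ be limit points of $x(s,t_n,g)$ and $x(s,t_n',g)$. They have the same steps, labels and registers, and both satisfy $\alpha=s$ and $\eta=y_s$. Their diagrams differ at the origin.

As $2s\notin\Z$, the only form that vanishes somewhere on $(s,s)+\Z^2$ is $\lambda_2$. So by Lemma \ref{lem:coordinates}(2) the diagrams agree outside the diagonal $\{(i,i)\}$. Since $|\theta^s(i)|\le|i|/r+1$, the diagram track sees this diagonal at only finitely many sites.
\end{proof}

\subsection{The automorphism group}

\begin{theorem}\label{thm:main}
Let $\omega\in\{0,1\}^{\N_0}$ not be eventually constant, let $F$ be a finite group, and let $\rho\colon\N\to[1,\infty)$ be non-decreasing and unbounded. Then there is an infinite minimal shift $(X,\sigma)$ with $p(n)=O(n^2\rho(n))$ and
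\[
\Aut(X,\sigma)\cong\langle\sigma\rangle\times\bigl(C(Y_\omega,F)\rtimes\Z\bigr).
\]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:minimal} and \ref{prop:complexity}, it remains to show that the injection \eqref{eq:hom} is onto. Let $\Phi\in\Aut(X,\sigma)$.

The function $\alpha\circ\Phi-\alpha$ is continuous and $\sigma$-invariant, so by minimality it is a constant $\kappa\in\Z_r$. The class of Lemma \ref{lem:atypical}(1) is mapped to a class with more than $M$ points on which $\alpha=\kappa$. By Lemma \ref{lem:typical}, $\kappa\in\Z$. Composing $\Phi$ with a power of $\sigma$, we may assume that $\kappa=0$.

Now $\theta^{\Phi x}=\theta^x$ on the dense set where $\alpha(x)\notin\Z$. By \eqref{eq:cocycle}, the function $\beta\circ\Phi-\beta$ is also invariant, and so is a constant $\kappa'$. Choose $s$ such that neither $2s$ nor $2s+\kappa'$ is an integer. The pair of Lemma \ref{lem:atypical}(2) is mapped to a pair of distinct homoclinic points with $\alpha=s$ and $\beta=s+\kappa'$. By Lemma \ref{lem:typical}, $\kappa'\in\Z$. Composing with a power of $T$, we may assume that $\kappa'=0$.

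Thus $\Phi$ preserves $\alpha$ and $\beta$, and it has the form $x(s,t,g)\mapsto x(s,t,g')$ on $X^\circ$. Let $\gamma\colon X\to F$ be the continuous function $\gamma(x)=g_0'g_0^{-1}$, where $g$ and $g'$ are the register tracks of $x$ and $\Phi x$. By (R2),
\begin{equation}\label{eq:gamma}
\gamma(\sigma^ix)=\gamma(x)\qquad\text{whenever }x\in X^\circ\text{ and }\theta^x(i)=0 .
\end{equation}

We claim that $\gamma(x(s,t,g))$ depends only on $t$. Fix $t\notin\Z$. There are uncountably many $s^*\in\Z_r$ whose residues satisfy $s^*_{m+1}<\Lambda_m$ for all $m$, so we can choose one for which $(s^*,t)$ is regular. Let $x^*=x(s^*,t,g^*)$ for some $g^*\in R_{s^*}$. At every stage the site $0$ of $x^*$ lies in the first segment, so $\theta_m(s_m^*)=0$ for all $m$.

Let $x=x(s,t,g)$, and let $\varphi$ be the twist of $g$ on $I_m(s)$. By $(*)$, the $(m+1)$-block of $x^*$ that contains $0$ includes an $m$-block with twist $\varphi$ raised by $-\theta_m(s_m)$. Let $i_m$ be the site in position $s_m$ of this $m$-block. Then $\theta^{x^*}(i_m)=0$. The point $\sigma^{i_m}x^*$ has $\beta=t$ and $\alpha\equiv s\pmod{\ell_m}$, and its registers agree with $g$ on $I_m(s)$. By Lemma \ref{lem:coordinates}(3), $\sigma^{i_m}x^*\to x$ as $m\to\infty$. Now \eqref{eq:gamma} gives $\gamma(x)=\gamma(x^*)$, as claimed.

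We may therefore define $f(y_t)=\gamma(x(s,t,g))$ on the dense subset $\{y_t:t\notin\Z\}$ of $Y$. Suppose that $y_{t_n}\to\xi\in Y$. Choose $s\notin\Z$ such that none of the numbers $s\pm t_n$ and $s\pm\pi(\xi)$ is an integer, and fix $g\in R_s$. All limit points of the sequence $x(s,t_n,g)$ have $\alpha=s$, $\eta=\xi$ and registers $g$. By Lemma \ref{lem:coordinates}(2) they also have the same diagram, so they coincide. The sequence thus converges, and so does $f(y_{t_n})$. It follows that $f$ extends to an element of $C(Y,F)$, with $\gamma=f\circ\eta$.

Finally $g'_i=\gamma(\sigma^ix)\,g_i=f(\eta(\sigma^ix))\,g_i$ for all $i$, so $\Phi=\Phi_f$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\rho\colon\N\to[1,\infty)$ be non-decreasing and unbounded, and let $\mathbf d$ be a Turing degree. There is a minimal shift $(X,\sigma)$ with $p(n)=O(n^2\rho(n))$ such that
\begin{enumerate}
\item $\Aut(X,\sigma)$ is finitely generated and not residually finite,
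\item $\Aut(X,\sigma)/\langle\sigma\rangle$ is non-abelian and all its proper quotients are cyclic, and
\item the word problem of $\Aut(X,\sigma)$ has degree $\mathbf d$.
\end{enumerate}
In particular, there are continuum many pairwise non-isomorphic finitely generated groups that are automorphism groups of minimal shifts of this complexity and do not embed in the automorphism group of any shift of finite type with dense periodic points.
\end{corollary}

\begin{proof}
Take $F=A_5$, and let $\omega$ be a sequence of degree $\mathbf d$ that is not eventually constant. Apply Theorem \ref{thm:main} and Proposition \ref{prop:group}. The degree of the word problem is an isomorphism invariant of finitely generated groups, and the automorphism group of a shift with dense periodic points is residually finite \cite{BLR}.
\end{proof}

\begin{example}
Let $\omega=0101\dots$. Then $Y$ is the shift of the primitive constant-length substitution
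\[
0\mapsto1000000,\qquad1\mapsto0000000 ,
\]
which has a coincidence and height one. By \cite{CQY}, the automorphism group of $Y$ itself is cyclic. With $F=A_5$, the automorphism group of $X$ is generated by $\sigma$, $T$ and finitely many maps $\Phi_f$, and it has solvable word problem. Nevertheless every $\Phi_f$ is trivial in every finite quotient of this group.
\end{example}

\end{document}
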